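# Which trajectories are distinguished? Convergence of the minima of arclength in time dependent vector fields

Claude

*Autonomous unpublished manuscript*

## Abstract

Jiménez Madrid and Mancho call a trajectory distinguished when it is traced by the limits of minima of arclength over growing time windows. Their evidence that these limits exist is numerical. We prove convergence, with rates, for nonlinear systems in any dimension. The results cover slow hyperbolic trajectories with arbitrary time dependence, and the periodic orbits of any stability type born from nonresonant fixed points under weak forcing. When the forced fixed point responds more slowly than all the others, the minima over the whole phase space converge. For the forced Duffing equation we prove this for every amplitude $0<\varepsilon\le0.1$. In a homoclinic tangle, minimisation over a fixed neighbourhood selects the transverse homoclinic trajectories and no further periodic orbit. For elliptic orbits we give a sign criterion and the leading term of the error, which has order $1/\tau$. Explicit examples show that periodic orbits need not be distinguished.

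**A fixed point is the trajectory that does not move, so it is natural to seek its time dependent counterpart among the trajectories that move least. This idea has been used to find the organising centres of ocean flows and of driven chemical reactions. This article gives conditions under which it provably finds them, says how long a time window it needs, and shows what else it may find.**

## 1. Introduction

Transport in steady and periodic flows is organised by fixed points, periodic orbits and their invariant manifolds. For aperiodic flows, Ide, Small and Wiggins [2] and Ju, Small and Wiggins [3] constructed distinguished hyperbolic trajectories to play this role. Jiménez Madrid and Mancho [1] then proposed a definition that does not require hyperbolicity. One minimises the arclength $M$ of trajectories over a window $[t^*-\tau,t^*+\tau]$ and lets $\tau$ grow. The limit of the minimiser is called a limit coordinate.

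The definition was tested numerically in [1] on several Duffing equations and on an ocean model. Its authors expected periodic orbits to satisfy it, but left this unproved. They also asked what governs the rate of convergence, which they found to be fast for a hyperbolic orbit and slow and oscillatory for an elliptic one.

The function $M$ has since become the basic example of a Lagrangian descriptor [4,5]. The analysis in [5], and that of Lopesino *et al.* [6] for a modified descriptor, concern the detection of invariant manifolds and tori. The saddles in those proofs are at rest, so they minimise arclength trivially. Craven and Hernandez [7] used minimisation of arclength to construct moving transition states. Junginger *et al.* [8] observed that trajectories returning to the barrier create additional minima that obstruct this construction. Limitations of $M$, including its dependence on the reference frame, are discussed in [9,10]. We know of no earlier general theorem on the convergence of its minima to a moving trajectory of a nonlinear system.

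The difficulty is that a moving trajectory has a length of order $\tau$, and is usually not itself a minimiser. A competitor may make a long excursion and recover the cost by resting elsewhere. We control this by dividing each trajectory into slow episodes and the passages between them. Within an episode we add a total derivative to the speed. That device is borrowed: it is the sub-action of ergodic optimisation [11] and the storage function of turnpike theory [12]. Exponential dichotomies [13,14] and normal forms [15] are used in their classical form.

Section 2 fixes the definitions, discusses them through examples and states the main theorem. Section 3 proves it and treats homoclinic tangles and elliptic orbits. Section 4 applies the results to the exact examples of [1]. Section 5 deals with vector fields known on a finite time interval, and Section 6 concludes.

## 2. Distinguished trajectories: definitions and main result

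Consider
$$\dot x=v(x,t),\qquad x\in\mathbb R^n,\tag{1}$$
where $v$ and $D_xv$ are continuous and solutions exist for all time. For a given $t^*$, let
$$M_\tau(x^*)=\int_{t^*-\tau}^{t^*+\tau}|\dot x(t)|\,dt,\qquad x(t^*)=x^*.$$
In [1] this function is minimised over an open set, and it is not specified whether that set may shrink as $\tau$ grows. The answer depends on this choice, so we separate the possible readings.

**Definition 1.** A trajectory $\gamma$ is

- *locally distinguished* if for each $t^*$ there are local minimisers $x_\tau$ of $M_\tau$, for all large $\tau$, with $x_\tau\to\gamma(t^*)$;
- *strongly distinguished* if for each $t^*$ there is a bounded open set $\mathcal B\ni\gamma(t^*)$ such that all minimisers of $M_\tau$ on $\overline{\mathcal B}$ tend to $\gamma(t^*)$;
- *globally distinguished* if for each $t^*$ minimisers on $\mathbb R^n$ exist for large $\tau$, and all tend to $\gamma(t^*)$.

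Each property implies the preceding one. The first already makes $\gamma$ a path of limit coordinates, hence distinguished with accuracy zero in the sense of [1].

Given a reference trajectory $\gamma$, we write $z=x-\gamma$ and define the excess length over an interval $I$ by
$$E_I(x)=\int_I\big(|\dot x|-|\dot\gamma|\big)\,dt .$$
The subscript is omitted when $I$ is the whole window. We shall often minimise $M_\tau$ among the trajectories that remain in a closed bounded tube around $\gamma$ during the window. Such a *tube minimiser* exists by compactness and has $E\le0$. If it does not touch the boundary of the tube, it is a local minimiser of $M_\tau$.

### 2.1 A discussion of the definitions

For the model equation $\dot x=-x+t$ of [1], with $t^*=0$ and $c=x^*+1$, we have $M_\tau=\int_{-\tau}^{\tau}|1-ce^{-t}|\,dt$. This convex function has derivative $2\cosh\tau-2/c$ for $e^{-\tau}<c<e^\tau$. Hence $x_\tau=-1+\operatorname{sech}\tau$. The trajectory $t-1$ is never the minimiser, but it is approached at the rate of its Lyapunov exponent.

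Limit coordinates need not form a trajectory. For $\dot x=\sqrt{1+x^2}$ one finds $M_\tau=2\sqrt{1+(x^*)^2}\,\sinh\tau$, so they form the path $x=0$, which is not a solution.

Periodic orbits need not be even locally distinguished. In the next two examples $(r,\theta)$ are polar coordinates and $\psi=\theta-t$. The fields are $2\pi$-periodic in time and are cut off smoothly outside the invariant regions considered.

*A hyperbolic orbit.* On $1\le r\le3$ let $\dot r=\frac14\sin\pi r$ and $\dot\psi=-\frac14\sin\psi$. The orbit $r=2$, $\psi=0$ is a saddle. The squared speed is $\frac1{16}\sin^2\pi r+r^2(1-\frac14\sin\psi)^2$, and its $r$-derivative is at least $\frac98-\frac\pi{16}>0$. The flow of $r$ preserves order, and that of $\psi$ is independent of $r$. So $M_\tau$ is strictly increasing in $r$ and has no local minimum in $1<r<3$, for any $\tau$.

*An elliptic orbit of an incompressible flow.* Put $J=(r^2-1)/2$. Near $J=\psi=0$ take the stream function $J+(J^2+\psi^2)/8$, so that $\dot J=-\psi/4$ and $\dot\psi=J/4$. The speed is
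$$\Big[(1+2J)(1+J/4)^2+\frac{\psi^2}{16(1+2J)}\Big]^{1/2}=1+\frac{5J}4-\frac{J^2}4+\frac{\psi^2}{32}+\cdots$$
Its Laplacian in $(J,\psi)$ is $-7/16$ at the origin, so it is negative on a small disc. The flow acts on that disc by rotations, which commute with the Laplacian. Thus $M_\tau$ is strictly superharmonic and has no local minimum there, for any $\tau$.

Both orbits are carried around at a speed of order one. The main theorem concerns the slow trajectories that arise from fixed points.

### 2.2 The main result

Consider
$$\dot x=f(x)+\varepsilon g(x,t),\qquad\varepsilon>0.\tag{2}$$
We assume that $f$ is $C^3$, that $\liminf_{|x|\to\infty}|f|>0$, and that $f$ has finitely many zeros $p_1,\dots,p_m$, each with $A_j=Df(p_j)$ invertible. The forcing $g$ is bounded. Its $x$-derivatives up to order three are continuous, and bounded on bounded sets of $x$ uniformly in $t$. The linear response at $p_j$ is governed by
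$$\dot u=A_ju+g(p_j,t).\tag{3}$$

We treat two cases.

**(H)** The matrix $A_1$ has no eigenvalue on the imaginary axis, and the time dependence is arbitrary. Here $w$ denotes the bounded solution of (3) for $j=1$.

**(P)** The forcing is $T$-periodic and the eigenvalues $\mu_1,\dots,\mu_n$ of $e^{TA_1}$ satisfy
$$\mu_i\ne1,\qquad \mu_i\ne\mu_j\ \ (i\ne j),\qquad \mu_j\mu_k\ne\mu_i\ \ \text{for all } i,j,k.\tag{4}$$
Here $w$ denotes the $T$-periodic solution of (3) for $j=1$, and we assume that $\dot w$ never vanishes. There is no assumption on stability.

In both cases the usual contraction argument gives, for small $\varepsilon$, a bounded or periodic trajectory with
$$\gamma=p_1+\varepsilon w+O(\varepsilon^2),\qquad\dot\gamma=\varepsilon\dot w+O(\varepsilon^2),$$
uniformly in $t$.

We call $p_1$ *slowest* if there is $T_0>0$ such that
$$\int_I|\dot u|\,dt\ge\int_I|\dot w|\,dt+1\tag{5}$$
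for every interval $I$ of length $T_0$ and every solution $u$ of (3) with $j\ge2$. The condition is empty if $m=1$. Any positive margin may replace $1$, since $T_0$ can be multiplied by an integer.

**Theorem 2.** Assume (H) or (P), and let $\varepsilon$ be sufficiently small.

1. The trajectory $\gamma$ is locally distinguished. If $p_1$ is slowest, it is globally distinguished.
2. For $\tau\ge\tau_0$, suitable local minimisers, and all global minimisers if $p_1$ is slowest, satisfy
$$|x_\tau-\gamma(t^*)|\le\begin{cases}C\varepsilon e^{-\lambda\tau}&\text{in case (H)},\\ C\varepsilon\tau^{-1/2}&\text{in case (P)}.\end{cases}$$
Here $\lambda$ is any prescribed positive number below the distance from the spectrum of $A_1$ to the imaginary axis. The constants $C,\tau_0$ do not depend on $t^*$ or $\varepsilon$.
3. Suppose that $g$ is $T$-periodic and no $e^{TA_j}$ has the eigenvalue $1$. Let $\ell_j$ be the length over one period of the $T$-periodic solution $w_j$ of (3). Then $p_1$ is slowest if and only if $\ell_1<\ell_j$ for all $j\ge2$.

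## 3. Comparison of arclengths

Below, $C$ and $c$ denote positive constants that may change from line to line.

### 3.1 Two classical local estimates

The equation $\dot z=A(t)z$, with evolution operator $\Phi$, has an exponential dichotomy with constants $K,\alpha$ if there are invariant projections $P(t)$ such that
$$\|\Phi(t,s)P(s)\|\le Ke^{-\alpha(t-s)}\ \ (t\ge s),\qquad\|\Phi(t,s)(1-P(s))\|\le Ke^{-\alpha(s-t)}\ \ (t\le s).$$

**Lemma 3.** Assume such a dichotomy on $[a,b]$. Let $0<\lambda<\alpha$, and suppose that $\|D_xv(x,t)-A(t)\|\le(\alpha-\lambda)/(4K)$ whenever $|x-\gamma(t)|\le r$. Then every trajectory with $|z|\le r$ on $[a,b]$ satisfies
$$|z(t)|\le2K\big(|z(a)|e^{-\lambda(t-a)}+|z(b)|e^{-\lambda(b-t)}\big).\tag{6}$$

*Proof.* Suppose $z\not\equiv0$ and call the bracket $h(t)$. Apply variation of constants to $Pz$ from $a$, and to $(1-P)z$ from $b$. This gives
$$|z(t)|\le Kh(t)+\frac{\alpha-\lambda}4\int_a^be^{-\alpha|t-s|}|z(s)|\,ds.$$
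Since $h(s)\le e^{\lambda|t-s|}h(t)$, we obtain $\max(|z|/h)\le K+\frac12\max(|z|/h)$. ∎

We shall use repeatedly that $\dot b+\nu b=k(t)$, with $k$ of period $T$, has a unique $T$-periodic solution when $e^{\nu T}\ne1$.

**Lemma 4.** Let $v$ be $T$-periodic and $C^3$ in $x$, and let $\gamma$ be a $T$-periodic orbit whose multipliers satisfy (4). There is a $T$-periodic map $z\mapsto\zeta\in\mathbb C^n$, of degree two in $z$ and with invertible linear part, such that near $\gamma$
$$\dot\zeta_i=\nu_i\zeta_i+O(|z|^3),\qquad e^{\nu_iT}=\mu_i.\tag{7}$$
In case (P) the constants are uniform for small $\varepsilon$.

*Proof.* Floquet coordinates give $\dot y_i=\nu_iy_i+\sum c_{ijk}(t)y_jy_k+O(|z|^3)$. Put $\zeta_i=y_i+\sum h_{ijk}(t)y_jy_k$, where $h_{ijk}$ is the periodic solution of $\dot h+(\nu_j+\nu_k-\nu_i)h=-c_{ijk}$. It exists by (4). The multipliers are simple, so in case (P) the construction depends continuously on $\varepsilon$ down to $\varepsilon=0$. ∎

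### 3.2 Slow episodes

Fix a threshold $s_0$ and call $(x,t)$ *slow* if $|v(x,t)|\le s_0$. Suppose there are disjoint open sets $V_1,\dots,V_m$ and constants $c_0>0$ and $G>\kappa>0$ with the following properties.

- **(E1)** Every slow point lies in some $V_j$, and $\sup|\dot\gamma|\le s_0-c_0$.
- **(E2)** An arc of trajectory contained in $V_j$, defined on $I$ and with slow endpoints, has $E_I\ge-2\kappa$ if $j=1$. It has $E_I\ge c_0|I|-2\kappa$ if $j\ge2$.
- **(E3)** An arc that joins a slow point of $V_j$ to $\partial V_j$, in either time direction, and has no other slow point, has excess at least $3G$ if $j=1$. It has excess at least $G$ if $j\ge2$.

Consider a trajectory on a compact interval $I$. Its slow times form a compact set, covered by the disjoint, relatively open components of the sets $\{t\in I:x(t)\in V_j\}$. Hence finitely many components contain a slow time, and each of them has a first and a last one. We call the closed interval between these two times an *episode* in $V_j$. It may be a single point. Let $N$ be the number of episodes and $I_1$ the union of those in $V_1$.

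**Lemma 5.** Assume (E1)–(E3) and put $c_1=\frac12c_0(1-\kappa/G)$.

(a) If the trajectory has an episode in $V_1$ and does not remain in $V_1$, then $E_I\ge G-\kappa$.

(b) In all cases $E_I\ge(G-\kappa)(N-1)+c_1|I\setminus I_1|-2\kappa$.

(c) If $\tau>\kappa/c_1$, every trajectory with $E\le0$ remains in $V_1$ throughout the window.

*Proof.* Outside the episodes the integrand of $E_I$ is at least $c_0$. By (E2), each end of an episode is charged at most $\kappa$. A gap between consecutive episodes contains two nonoverlapping arcs of the kind in (E3). Its excess is therefore at least $2G$, and at least $4G$ if it adjoins an episode in $V_1$.

In (a), if $N=1$ the trajectory contains an arc from the episode to $\partial V_1$, so $E_I\ge3G-2\kappa$. If $N\ge2$, then $E_I\ge2(N-1)G+2G-2N\kappa=2N(G-\kappa)$.

Part (b) is clear if $N=0$. Otherwise, a gap of duration $d$ has excess at least $2G$, and also at least $G+c_0d/2$. Averaging these bounds with weights $\kappa/G$ and $1-\kappa/G$ gives $2\kappa+(G-\kappa)+c_1d$. Adding the contributions of the gaps, the episodes and the two end intervals proves (b).

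In (c), the condition $E\le0$ forces $N\ge1$. Then (b) forces an episode in $V_1$, and (a) applies. ∎

### 3.3 Proof of Theorem 2

We verify (E1)–(E3) for balls of radius $R\varepsilon$. The essential point is that $G/\varepsilon$ grows with $R$ while $\kappa/\varepsilon$ does not. Throughout, $\varepsilon$ is small depending on $R$.

*Step 1. Slow points and passages.* Put $s=\sup|\dot w|+2$ and $s_0=s\varepsilon$, so that $|\dot\gamma|\le(s-1)\varepsilon$. At a slow point $|f|\le(s+\sup|g|)\varepsilon$. By the assumptions on $f$, such a point lies within $R_0\varepsilon$ of some $p_j$, for a fixed $R_0$.

Let $V_j$ be the open ball of radius $R\varepsilon$ about $p_j$, with $R>R_0$. Then (E1) holds for any $c_0\le\varepsilon$. At points that are not slow, $|\dot x|-|\dot\gamma|\ge|\dot x|/s$. So (E3) holds with
$$G=(R-R_0)\varepsilon/(3s).$$
Note that $|z|\le2R\varepsilon$ in $V_1$, and $|z|\le2R_0\varepsilon$ at its slow points.

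*Step 2. Episodes near the other zeros.* Assume (5) and let $j\ge2$. In $V_j$ the function $(x-p_j)/\varepsilon$ solves (3) up to an error $O_R(\varepsilon)$. On an interval of length $T_0$, compare it with the exact solution having the same initial value. Gronwall's inequality and (5) show that the excess there is at least $\varepsilon/2$. A leftover interval shorter than $T_0$ contributes at least $-s\varepsilon T_0$. Therefore
$$E_I\ge\frac{\varepsilon|I|}{2T_0}-\varepsilon\Big(\frac12+sT_0\Big).$$

*Step 3. Episodes near $p_1$ in case (H).* Lemma 3 applies with $A(t)=A_1$ and a fixed small $r$. If $L$ bounds $\|D_xv\|$ in that tube, then
$$|E_{[a,b]}|\le L\int_a^b|z|\,dt\le\frac{2KL}\lambda\big(|z(a)|+|z(b)|\big).\tag{8}$$

*Step 4. Episodes near $p_1$ in case (P).* Put $y=z/\varepsilon$. Then
$$\dot y=A_\varepsilon(t)y+Q,\qquad A_\varepsilon=A_1+O(\varepsilon),\qquad|Q|\le C\varepsilon|y|^2.$$
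Let $e=\dot\gamma/|\dot\gamma|$, and let $\Pi$ be the orthogonal projection onto $e^\perp$. Since $1$ is not a multiplier, the equation $\dot\pi+A_\varepsilon^{\mathsf T}\pi=A_\varepsilon^{\mathsf T}e$ has a periodic solution, bounded uniformly in $\varepsilon$. Differentiating $\pi\cdot y$ gives
$$\frac{|\dot x|-|\dot\gamma|}\varepsilon=\frac{|\dot x|-e\cdot\dot x}\varepsilon+\frac d{dt}(\pi\cdot y)+(e-\pi)\cdot Q.\tag{9}$$
We have $2|\dot x|(|\dot x|-e\cdot\dot x)\ge|\Pi\dot x|^2=\varepsilon^2|\Pi\dot y|^2$, and $|\dot x|\le C_R\varepsilon$ in $V_1$. So the first term on the right of (9) is at least $c_R|\Pi\dot y|^2$.

We claim that on every interval $[t_0,t_0+T]$ spent in $V_1$,
$$\int|\Pi\dot y|^2\,dt\ge c\int|y|^2\,dt.\tag{10}$$
Consider first the limit $\varepsilon=0$, in which $\dot y=A_1y$ and $e=\dot w/|\dot w|$. Suppose the left side vanishes for a nonzero solution. Then $\dot y(t_0)$ and $e^{TA_1}\dot y(t_0)$ are nonzero and parallel to $e(t_0)$. So $\dot y(t_0)$ is a real eigenvector of $e^{TA_1}$. The multipliers are simple, so it is also an eigenvector of $A_1$.

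It follows that $\dot y$ has constant direction, and hence that the continuous vector $e$ is constant. But $e\cdot\dot w>0$ then contradicts the periodicity of $w$. Compactness in $t_0$ modulo $T$ and in $y(t_0)/|y(t_0)|$ now gives (10) for $\varepsilon=0$. The estimate persists for small $\varepsilon$, because $\Pi$ changes by $O(\varepsilon)$, and $y,\dot y$ change by $O_R(\varepsilon)|y(t_0)|$.

Integrate (9) over any interval $[a,b]$ spent in $V_1$. On complete periods, (10) absorbs the term containing $Q$. On the leftover interval we use $|y|\le2R$. After decreasing $c_R$ and $\varepsilon$ we get
$$\varepsilon^{-1}E_{[a,b]}\ge c_R\int_a^b|y|^2\,dt-C\big(|y(a)|+|y(b)|\big)-1,\tag{11}$$
with $C$ independent of $R$.

*Step 5. Confinement.* Steps 2–4 give (E2) with $\kappa/\varepsilon$ and $c_0/\varepsilon$ independent of $R$ and $\varepsilon$. Fix $R$ so large that $G>\kappa$.

If $p_1$ is slowest, Lemma 5(c) confines every trajectory with $E\le0$ to $V_1$ for $\tau\ge\tau_0$. The set $\{E\le0\}$ is then compact and nonempty. So global minimisers exist and remain in $V_1$.

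Without (5), take a minimiser for the tube $\overline{V_1}$. It has $E\le0$, so it has an episode, and all its episodes are in $V_1$. The proof of Lemma 5(a) then does not need Step 2, and shows that it avoids $\partial V_1$. It is therefore a local minimiser.

*Step 6. Rates.* In case (H), inequality (6) gives $|z(t^*)|\le8KR\varepsilon e^{-\lambda\tau}$.

In case (P), inequality (11) and $E\le0$ give $\int|z|^2dt\le C\varepsilon^2$ over the window. Hence there are times $t_1\le t^*\le t_2$ in the window with $|z(t_1)|,|z(t_2)|\le C\varepsilon\tau^{-1/2}$. Let $\rho=\max_{[t_1,t_2]}|z|$. Integrate (7) forwards from $t_1$ when $\operatorname{Re}\nu_i\le0$, and backwards from $t_2$ otherwise. All the exponential factors then have modulus at most one. Since $|\zeta|$ and $|z|$ are comparable,
$$\rho\le C\varepsilon\tau^{-1/2}+C\rho\int_{t_1}^{t_2}|z|^2\,dt\le C\varepsilon\tau^{-1/2}+C\varepsilon^2\rho.$$
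The last term can be absorbed. This proves parts 1 and 2.

*Step 7. The periodic criterion.* If (5) holds, take $u=w_j$ and average over long times to get $\ell_1<\ell_j$.

Conversely, write a solution of (3) as $u=w_j+y$. Put $e=\dot w_j/|\dot w_j|$, with $e=0$ where $\dot w_j=0$. Let $\pi$ be the absolutely continuous periodic solution of $\dot\pi+A_j^{\mathsf T}\pi=A_j^{\mathsf T}e$. Almost everywhere,
$$|\dot u|-|\dot w_j|\ge e\cdot A_jy=\frac d{dt}(\pi\cdot y).$$
Integrate between the first and last times in $I$, if there are any, at which $|\dot u|\le\max|\dot w_j|$. At those times $|y|\le2\|A_j^{-1}\|\max|\dot w_j|$. On the rest of $I$ the left side is positive. Thus $\int_I|\dot u|\ge\int_I|\dot w_j|-C$, uniformly in $u$ and $I$. If $\ell_1<\ell_j$ for all $j\ge2$, this gives (5) for large $T_0$. ∎

### 3.4 Homoclinic tangles

In case (H), estimates (6) and (8) give one more property.

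- **(E4)** The trajectory $\gamma$ is bounded, and $V_1$ contains a ball of fixed radius about $\gamma(t)$. In (E2) for $j=1$, the charge $\kappa$ at an endpoint $t$ may be replaced by $\min(\kappa,C|z(t)|)$. A trajectory that remains in $V_1$ during $[a,b]$ satisfies $|z(t)|\le C(e^{-\lambda(t-a)}+e^{-\lambda(b-t)})$ on $[a+1,b-1]$.

A trajectory $\eta$ is *homoclinic* if $|\eta-\gamma|\to0$ as $t\to\pm\infty$. We allow $\eta=\gamma$. It is *transverse* if its variational equation has an exponential dichotomy on $\mathbb R$. For periodic systems this is equivalent to transversality of the invariant manifolds [14]. Let $\mathcal H$ be the set of pointwise limits of transverse homoclinic trajectories.

**Theorem 6.** Let system (2) satisfy (E1)–(E4). This holds in case (H) when $p_1$ is slowest and $\varepsilon$ is small.

1. Every transverse homoclinic trajectory is strongly distinguished, with exponential convergence.
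2. Every strongly distinguished trajectory in $\mathcal H$ is homoclinic.
3. Every trajectory in $\mathcal H$ is locally distinguished.

*Proof.* Suppose an endpoint $t_0$ of $I$ is slow and lies in $V_1$. Using the improved charge at $t_0$ in the proof of Lemma 5(a) gives
$$E_I\ge-\kappa-C|z(t_0)|,\qquad\text{and}\qquad E_I\ge G-C|z(t_0)|\ \text{ if $x$ leaves }V_1.\tag{12}$$

*Part 1.* Take $t^*=0$ and $\delta=(G-\kappa)/5$. By (E4), $\eta-\gamma$ decays exponentially, and so does $\dot\eta-\dot\gamma$. Let $r$ be a radius for which Lemma 3 applies along $\eta$.

Choose $T_1$ so that for $|t|\ge T_1$ we have $\eta\in V_1$, $|\dot\eta|<s_0$ and $|\eta-\gamma|<\min(r/2,\delta/C)$, with $C$ as in (12). Require also that $\int_{|t|\ge T_1}|\dot\eta-\dot\gamma|\,dt<\delta$. Choose $T_2\ge1$ so that the last bound in (E4) is at most $r/2$ on $[a+T_2,b-T_2]$.

Let $\mathcal B$ be a ball about $\eta(0)$ so small that every trajectory from $\overline{\mathcal B}$ has these properties:

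- it stays within $r$ of $\eta$ for $|t|\le T_1+T_2$;
- at $\pm T_1$ it is slow, lies in $V_1$ and has $C|z|\le\delta$;
- its length over $[-T_1,T_1]$ is within $\delta$ of that of $\eta$.

Suppose such a trajectory is outside $V_1$ at some time with $T_1\le|t|\le\tau$. Applying (12) on both sides gives $E(x)-E(\eta)\ge G-\kappa-4\delta>0$. So a minimiser remains in $V_1$ at these times. By the choice of $T_2$, it stays within $r$ of $\eta$ for $|t|\le\tau-T_2$. Lemma 3 along $\eta$ gives exponential convergence at $t=0$.

*Part 2.* Let $\eta\in\mathcal H$ be strongly distinguished. Its set $\mathcal B$ contains a point of a homoclinic trajectory, whose excess is bounded in $\tau$. Hence $E(x_\tau)\le C$. Lemma 5(b) then bounds both $N$ and $|I\setminus I_1|$. Applying (E4) on each episode in $V_1$, we find that $\int_I\min(1,|z|)\,dt\le C$ along the minimisers.

Since $x_\tau\to\eta(t^*)$, Fatou's lemma shows that $\min(1,|\eta-\gamma|)$ is integrable on $\mathbb R$. This function is Lipschitz, so it tends to zero at $\pm\infty$.

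*Part 3.* The set of points whose distance from the local minimisers of $M_\tau$ tends to zero is closed. By part 1 it contains all transverse homoclinic points. ∎

The definition in [2] excludes the trajectories of a tangle by a separate clause. Theorem 6 shows that minimisation over a fixed set excludes all but the homoclinic ones automatically, whereas local minimisation excludes none. This also gives a rigorous mechanism for additional minima of the kind reported in [8].

### 3.5 Elliptic periodic orbits

Here the forcing need not be weak. Let $n=2d$, and let $\gamma$ be as in Lemma 4, with $\dot\gamma\ne0$ everywhere and multipliers $e^{\pm i\omega_jT}$. The components of $\zeta$ can be chosen in conjugate pairs. Keeping one from each pair gives local coordinates $\zeta\in\mathbb C^d$ with $\dot\zeta_j=i\omega_j\zeta_j+O(|\zeta|^3)$.

Expand $|v|-|\dot\gamma|$ in powers of $\zeta$ and $\bar\zeta$. Let $k_j(t)$ be the coefficient of $\zeta_j$, and let $a_j$ be the time average of the coefficient of $|\zeta_j|^2$. Let $b_j$ be the periodic solution of $\dot b_j+i\omega_jb_j=k_j$, and set
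$$B_j(\tau)=b_j(t^*+\tau)e^{i\omega_j\tau}-b_j(t^*-\tau)e^{-i\omega_j\tau}.$$
By *stable* we mean Lyapunov stable in both time directions.

**Theorem 7.** (a) If all $a_j>0$, then $\gamma$ is locally distinguished, and it is strongly distinguished if it is stable. The minimisers for a sufficiently thin tube satisfy
$$\zeta_j(x_\tau)=-\frac{\overline{B_j(\tau)}}{2a_j\tau}+O(\tau^{-3/2}).\tag{13}$$
Unless all the $k_j$ vanish identically, $\limsup\tau|x_\tau-\gamma(t^*)|>0$.

(b) If $n=2$, $\gamma$ is stable and $a_1<0$, then $\gamma$ is not strongly distinguished.

*Proof.* Consider a term $k(t)\zeta^\alpha\bar\zeta^\beta$ of degree one or two, with $\alpha\ne\beta$. By (4), the equation $\dot b+i(\alpha-\beta)\cdot\omega\,b=k$ has a periodic solution. So the term is a total derivative up to $O(|\zeta|^3)$. When $\alpha=\beta$, the same holds after subtracting the mean of $k$. Hence
$$E=\int_{t^*-\tau}^{t^*+\tau}\Big(\sum_ja_j|\zeta_j|^2+O(|\zeta|^3)\Big)dt+\Big[2\operatorname{Re}\sum_jb_j\zeta_j+O(|\zeta|^2)\Big]_{t^*-\tau}^{t^*+\tau}.\tag{14}$$

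(a) Work in a thin tube $|\zeta|\le r$, and let $\rho=\max|\zeta|$ over the window. The rate of change of $|\zeta|$ is at most $C\rho^3$. So $|\zeta|\ge\rho/2$ for a time at least $\min(\tau,c/\rho^2)$, and (14) gives
$$E\ge c\min(\tau\rho^2,1)-C\rho.$$
For small $r$, the condition $E\le0$ therefore forces $\rho\le C/\tau$. Tube minimisers are thus interior for large $\tau$. If $\gamma$ is stable, all trajectories from a small ball stay in the tube, so $\gamma$ is strongly distinguished.

For initial values $\zeta^*=O(1/\tau)$ we have $\zeta_j(t)=e^{i\omega_j(t-t^*)}\zeta_j^*+O(\tau^{-2})$ on the window. Then (14) becomes
$$E=\sum_j\big(2\tau a_j|\zeta_j^*|^2+2\operatorname{Re}(B_j\zeta_j^*)\big)+O(\tau^{-2}).$$
Compare the minimiser with the point $\zeta_j^\circ=-\bar B_j/(2a_j\tau)$. This gives $\tau|\zeta^*-\zeta^\circ|^2=O(\tau^{-2})$, which is (13).

If $k_j\not\equiv0$, choose $\tau_1$ with $b_j(t^*+\tau_1)\ne0$. For integer $l$ we then have $B_j(\tau_1+lT)=\beta_1\mu_j^l-\beta_2\mu_j^{-l}$ with $\beta_1\ne0$. This does not tend to zero, because $\mu_j^2\ne1$.

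(b) By periodicity, stability is uniform in the initial time. So a trajectory starting close to $\gamma$, but not on it, stays in a thin tube and stays bounded away from $\gamma$. By (14) it has $E\le-c\tau+C$. Every $\mathcal B$ contains such a trajectory. On the other hand, stability gives $E(x_\tau)=o(\tau)$ whenever $x_\tau\to\gamma(t^*)$. Such points cannot be minimisers on $\overline{\mathcal B}$. ∎

## 4. Applications to exact examples

### 4.1 The forced Duffing equation

The principal example of [1] is
$$\dot X=Y,\qquad\dot Y=X-X^3+\varepsilon\sin t,\tag{15}$$
with $\varepsilon=0.1$. The linear responses have speed $1/2$ at the saddle and $1$ at the centres, so Theorem 2 applies for small $\varepsilon$. Explicit estimates reach the amplitude that was actually used.

**Theorem 8.** For every $0<\varepsilon\le0.1$, the hyperbolic periodic orbit $\gamma$ of (15) near the origin is globally distinguished. There are absolute constants $C,\tau_0$ such that, for $\tau\ge\tau_0$, every minimiser on $\mathbb R^2$ satisfies
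$$|x_\tau-\gamma(t^*)|\le Ce^{-0.99\tau}.$$
The conclusions of Theorem 6 also hold.

*Proof.* Write $X_\gamma=-\frac\varepsilon2\sin t+h$. The equation for $h$ is
$$h(t)=\frac12\int_{\mathbb R}e^{-|t-s|}X_\gamma(s)^3\,ds.$$
Its right side is a contraction on the $2\pi$-periodic functions with $|h|\le0.002\varepsilon$. It gives $|h|,|\dot h|\le0.0013\varepsilon$ and $|\ddot h|\le0.0026\varepsilon$. Hence $|X_\gamma|\le0.502\varepsilon$ and $|\dot\gamma|\le0.503\varepsilon$.

We verify (E1)–(E4) with
$$s_0=0.52\varepsilon,\qquad c_0=0.017\varepsilon,\qquad\kappa=1.15\varepsilon,\qquad G=0.12,$$
$$V_1=\{|X|<0.7\},\qquad V_2=\{0.7<X<1.5\},\qquad V_3=-V_2.$$
The symmetry $(X,Y,t)\mapsto(-X,-Y,t+\pi)$ reduces $V_3$ to $V_2$. We denote the speed by $\sigma$.

*Slow points.* These satisfy $|X-X^3|\le0.152$. So $|X|<0.16$ or $0.91<|X|<1.07$, which gives (E1).

*Passages.* For $0.2\le X\le0.9$ we have $\sigma\ge X-X^3-0.1$, and therefore
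$$\sigma-|\dot\gamma|\ge\varphi(X)|\dot X|,\qquad\varphi(X)=1-\frac{0.052}{X-X^3-0.1}.$$
The function $\varphi$ is concave on this interval and has the following lower bounds.

| $X$ | 0.2 | 0.3 | 0.5 | 0.7 | 0.8 | 0.9 |
|---|---|---|---|---|---|---|
| $\varphi\ge$ | 0.43 | 0.69 | 0.81 | 0.79 | 0.72 | 0.26 |

By concavity, trapezoidal sums bound its integrals from below. Thus $\int_{0.2}^{0.7}\varphi\ge0.366>3G$ and $\int_{0.7}^{0.9}\varphi\ge0.1245>G$. On $[1.2,1.5]$ we have $\sigma\ge0.428$, so crossing that interval costs more than $0.26$. This proves (E3).

*Episodes at the saddle.* Put $u=X-X_\gamma$, so that $z=(u,\dot u)$ and
$$\ddot u=qu,\qquad q=1-(X^2+XX_\gamma+X_\gamma^2)\le1.$$
We have $q\ge0.47$ in $V_1$, and $q\ge0.96$ when $|X|\le0.16$. At a slow point of $V_1$,
$$|z|\le|\dot z|/0.96\le1.023\varepsilon/0.96<1.07\varepsilon.$$
Since $|u|$ is convex, $|u|\le1.07\varepsilon$ on the whole of an arc in $V_1$ with slow endpoints. So $|X|\le0.16$ and $q\ge0.96$ on that arc.

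Let $z_\pm=(u\pm\dot u)/\sqrt2$. Then $\dot z_\pm=\pm z_\pm\mp\frac12(1-q)(z_++z_-)$, and almost everywhere
$$\frac d{dt}\big(|z_+|-|z_-|\big)\ge q\big(|z_+|+|z_-|\big)\ge0.96\,|z|.$$
Since $|\dot z|\le|z|$, it follows that $|E_{[a,b]}|\le(|z(a)|+|z(b)|)/0.96$. Each end contributes less than $1.12\varepsilon<\kappa$. This proves (E2) for $j=1$, in the improved form required by (E4).

*Episodes in a well.* Let $X_*(t)\in(0.94,1.05)$ solve $X_*^3-X_*=\varepsilon\sin t$, and now put $u=X-X_*$. Then
$$\dot Y=-ku,\qquad k=X^2+XX_*+X_*^2-1.$$
In $V_2$ we have $1\le k\le4$, and at its slow points $k\ge1.5$. The function $F=-2.4\,u\cos t+1.4\,Y\sin t$ satisfies
$$\dot F=\frac{2.4\,\varepsilon\cos^2t}{3X_*^2-1}-Y\cos t+\Big(1.4-\frac{2.4}k\Big)\dot Y\sin t.$$
The bracket lies in $[-1,1]$, so the last two terms together have modulus at most $\sigma$. Hence
$$\sigma+\dot F\ge1.04\,\varepsilon\cos^2t=0.52\,\varepsilon+\frac d{dt}(0.26\,\varepsilon\sin2t).$$
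At a slow point $|F|\le1.6\,\sigma\le0.832\varepsilon$. Each end therefore contributes at most $1.092\varepsilon<\kappa$. This proves (E2) for $j=2$.

*Conclusion.* Suppose a trajectory remains in $V_1$ during $[a,b]$. The maximum principle for $\ddot u=qu$ gives
$$|X-X_\gamma|\le0.76\big(e^{-0.68(t-a)}+e^{-0.68(b-t)}\big).$$
Since $|q|\le1$, we also have $|\dot u(t)|\le3\max_{|s-t|\le1}|u(s)|$. This completes (E4).

Beyond a fixed distance from the ends of the interval, $|X|\le0.06$, and so $q>0.99^2$. A second use of the maximum principle gives the exponent $0.99$. Finally, $\kappa/c_1$ is bounded independently of $\varepsilon$. For $\tau\ge\tau_0$, Lemma 5(c) therefore shows that the closed set $\{E\le0\}$ lies within $Ce^{-0.99\tau}$ of $\gamma(t^*)$. ∎

The Melnikov function of (15) is $-\sqrt2\,\pi\operatorname{sech}(\pi/2)\cos t_0$, which has simple zeros. For small $\varepsilon$ there is therefore a transverse homoclinic orbit. By the Smale–Birkhoff theorem, an iterate of the Poincaré map has a hyperbolic invariant set that contains the fixed point and is conjugate to a full shift [15]. Points homoclinic to the fixed point are dense in this set.

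Theorem 6 now shows that (15) has infinitely many strongly distinguished trajectories. It also has infinitely many hyperbolic periodic orbits that are locally, but not strongly, distinguished.

### 4.2 The non-hyperbolic orbits

Near the centres $(\pm1,0)$, divide displacements by $\varepsilon$. The rescaled system depends smoothly on $\varepsilon$. At $\varepsilon=0$ it is linear, with periodic orbit $(\sin t,\cos t)$ and multipliers $e^{\pm2\pi i\sqrt2}$, which satisfy (4).

Put $\zeta=z_1-iz_2/\sqrt2$. The speed is
$$1+(z_2\cos t+2z_1\sin t)+\tfrac12(z_2\sin t-2z_1\cos t)^2+O(|z|^3).$$
From this expansion,
$$a_1=\frac34,\qquad b_1(t)=\frac{(3+2\sqrt2)e^{-it}-(3-2\sqrt2)e^{it}}{2\sqrt2}.$$
These quantities change by $O(\varepsilon)$, so Theorem 7(a) applies for small $\varepsilon$.

Moser's theorem states that an elliptic fixed point of an analytic area-preserving map is stable if $\mu^k\ne1$ for $1\le k\le4$ and its first twist coefficient is nonzero [16]. Unforced oscillations of amplitude $\rho$ have frequency $\sqrt2-3\rho^2/(2\sqrt2)+o(\rho^2)$, so both conditions hold for small $\varepsilon$. The two elliptic orbits are therefore strongly distinguished.

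Let $\omega=\sqrt2+O(\varepsilon)$ be the Floquet frequency. At $t^*=0$, formula (13) reads
$$x_\tau-\gamma(0)=-\frac{2\varepsilon}{3\tau}\Big[(3+2\sqrt2)\sin\big((\omega-1)\tau\big)-(3-2\sqrt2)\sin\big((\omega+1)\tau\big)\Big]\binom01+O\Big(\frac{\varepsilon^2}\tau+\frac\varepsilon{\tau^{3/2}}\Big).$$
This is slow, oscillatory convergence of the kind reported in [1].

### 4.3 The rotating Duffing equation

This system is obtained from (15) by setting $(X,Y)=R(t)\eta$, where $R(t)$ is the rotation through the angle $\Omega t$. Arclength is measured in $\eta$, so the speed is
$$\sigma=\big[(1+\Omega)^2Y^2+(\dot Y-\Omega X)^2\big]^{1/2}.$$
Its hyperbolic trajectory is treated in Section 5. Here we consider the centres, with $\varepsilon=0$ and $\sqrt2/\Omega$ irrational. They are stable orbits of period $2\pi/|\Omega|$ that satisfy (4).

On a closed Duffing orbit of small amplitude $\rho$ about $(1,0)$,
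$$\sigma=|\Omega|X-\operatorname{sgn}(\Omega)\dot Y+\frac{(1+\Omega)^2Y^2}{2|\Omega|}+O(\rho^3).$$
Put $\xi=X-1$ and denote time averages by angle brackets. Averaging $\ddot\xi+2\xi+3\xi^2+\xi^3=0$, and also its product with $\xi$, gives $\langle\xi\rangle=-\frac32\langle\xi^2\rangle+O(\rho^3)$ and $\langle Y^2\rangle=2\langle\xi^2\rangle+O(\rho^3)$. Therefore
$$\langle\sigma\rangle-|\Omega|=\frac{2+4\Omega-\Omega^2}{2|\Omega|}\,\langle\xi^2\rangle+O(\rho^3).$$
By (14), $a_1$ has the sign of $2+4\Omega-\Omega^2$. By Theorem 7, the centres are strongly distinguished if $|\Omega-2|<\sqrt6$, and are not strongly distinguished if $|\Omega-2|>\sqrt6$.

### 4.4 The three-dimensional extension

Add to (15) the equation $\dot Z=Z+\varepsilon\sin t$. The third component of the linear response is the same at all three fixed points, so the origin is still slowest. By Theorem 2, the hyperbolic orbit is globally distinguished for small $\varepsilon$.

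The other two fixed points are saddle-centres. Their multipliers $e^{\pm2\pi i\sqrt2}$ and $e^{2\pi}$ satisfy (4), and $|\dot w|\ge1$. Case (P) shows that their periodic continuations are locally distinguished, although they are neither hyperbolic nor stable.

## 5. Vector fields known on a finite time interval

A velocity data set need not be close to a steady field, and it is available only for a finite time. The next result uses information from a single window and has explicit constants.

**Theorem 9.** Let the hypotheses of Lemma 3 hold on $[t^*-\tau,t^*+\tau]$, and let $\|D_xv\|\le L$ in the tube of radius $r$. Suppose that $e^{\lambda\tau}>8K$ and that, on the window,
$$|\dot\gamma|\le s:=\frac{\lambda^2r}{512\,KL}.$$
Then every minimiser for this tube is a local minimiser of $M_\tau$ and satisfies
$$|x_\tau-\gamma(t^*)|\le4Kre^{-\lambda\tau}.$$
In particular, $\gamma$ is locally distinguished if the hypotheses hold on $\mathbb R$.

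*Proof.* By (6), every trajectory in the tube has $|z(t^*)|\le4Kre^{-\lambda\tau}<r/2$. If it touches the boundary, then $\int|\dot z|\,dt>r/2$. The triangle inequality gives
$$|\dot x|-|\dot\gamma|\ge|\dot z|-2\min(s,|\dot z|)\ge|\dot z|-2\sqrt{sL|z|}.$$
By (6) again, the integral of $2\sqrt{sL|z|}$ is at most $8\sqrt{2KLrs}/\lambda=r/2$. So a trajectory that touches the boundary has $E>0$ and is not a tube minimiser. ∎

The hyperbolic example of Section 2.1 shows that a restriction on the speed cannot be omitted.

For the rotating Duffing equation, take $A(t)$ to be the linear part. It is conjugate to that of (15) by rotations, so $K=\alpha=1$. For small $\varepsilon$ the hypotheses hold with $\lambda=1/2$ and $r=0.1$, because the derivative of the nonlinear term has norm $3X^2$ and $|\dot\gamma|=O(\varepsilon)$. For each $\Omega$, its quasi-periodic hyperbolic trajectory is therefore locally distinguished when $\varepsilon$ is small.

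## 6. Conclusions

The convergence observed in [1] is a theorem for slow hyperbolic trajectories, and for weakly and periodically forced nonresonant fixed points of any stability type whose linear response never stops. Over the whole phase space, arclength selects the fixed point with the slowest response. The error is exponentially small for hyperbolic trajectories and has order $1/\tau$ for elliptic orbits that meet the sign criterion. The expectation that all periodic orbits are distinguished is false under each reading of the definition. Under the strong reading it already fails for the forced Duffing equation.

Three cases remain open: tangential homoclinic trajectories, ties between the slowest fixed points, and non-hyperbolic trajectories under aperiodic forcing. All the results refer to the frame in which arclength is measured, and Section 4.3 shows that this choice can change the answer.

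## References

1. J. A. Jiménez Madrid, A. M. Mancho, Distinguished trajectories in time dependent vector fields. Chaos 19, 013111 (2009). arXiv:0806.1155.
2. K. Ide, D. Small, S. Wiggins, Distinguished hyperbolic trajectories in time-dependent fluid flows: analytical and computational approach for velocity fields defined as data sets. Nonlin. Processes Geophys. 9, 237–263 (2002).
3. N. Ju, D. Small, S. Wiggins, Existence and computation of hyperbolic trajectories of aperiodically time dependent vector fields and their approximations. Int. J. Bifurcation Chaos 13, 1449–1457 (2003).
4. C. Mendoza, A. M. Mancho, The Lagrangian description of aperiodic flows: a case study of the Kuroshio Current. Nonlin. Processes Geophys. 19, 449–472 (2012).
5. A. M. Mancho, S. Wiggins, J. Curbelo, C. Mendoza, Lagrangian descriptors: a method for revealing phase space structures of general time dependent dynamical systems. arXiv:1106.1306.
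6. C. Lopesino, F. Balibrea-Iniesta, V. J. García-Garrido, S. Wiggins, A. M. Mancho, A theoretical framework for Lagrangian descriptors. arXiv:1705.10213.
7. G. T. Craven, R. Hernandez, Lagrangian descriptors of thermalized transition states on time-varying energy surfaces. Phys. Rev. Lett. 115, 148301 (2015).
8. A. Junginger *et al.*, Chemical dynamics between wells across a time-dependent barrier: self-similarity in the Lagrangian descriptor and reactive basins. arXiv:1705.00250.
9. A. Ruiz-Herrera, Performance of Lagrangian descriptors and their variants in incompressible flows. arXiv:1510.04838.
10. A. Hadjighasem, M. Farazmand, D. Blazevski, G. Froyland, G. Haller, A critical comparison of Lagrangian methods for coherent structure detection. arXiv:1704.05716.
11. O. Jenkinson, Ergodic optimization in dynamical systems. arXiv:1712.02307.
12. E. Trélat, C. Zhang, Integral and measure-turnpike properties for infinite-dimensional optimal control systems. arXiv:1705.02762.
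13. W. A. Coppel, *Dichotomies in Stability Theory*. Springer, 1978.
14. K. J. Palmer, Exponential dichotomies and transversal homoclinic points. J. Differential Equations 55, 225–256 (1984).
15. J. Guckenheimer, P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields*. Springer, 1983.
16. C. L. Siegel, J. K. Moser, *Lectures on Celestial Mechanics*. Springer, 1971.
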